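\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\irr}[1]{\operatorname{Irr}(#1)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\sbs}{\subseteq}

\begin{document}

\title{Conjugate characters over a normal subgroup, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Howlett--Isaacs theorem, groups of central type}
\subjclass[2020]{Primary 20C15; Secondary 20D10}

\begin{abstract}
We give a short proof of the Navarro--Rizo extension of the
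Howlett--Isaacs theorem. The reduction to simple groups uses only
Clifford theory and the orthogonality relations.
\end{abstract}

\maketitle

\section{Introduction}

In 1982, Howlett and Isaacs \cite{HI} used the Classification of Finite
Simple Groups to settle the Iwahori--Matsumoto conjecture: if $Z\nor G$,
and only one irreducible character of the finite group $G$ lies over a
$G$-invariant $\lambda\in\irr Z$, then $G/Z$ is solvable. (See also
Chapter 8 of \cite{N}.) Navarro and Rizo showed that there may be several
characters over $\lambda$, provided that automorphisms permute them
transitively. Their result is Theorem A of \cite{NR}, and the purpose of
this note is to prove it in a simpler way.

\begin{thmA}
Let $G$ be a finite group, let $Z\nor G$ and let $\lambda\in\irr Z$.
Suppose that any two irreducible constituents of $\lambda^G$ are conjugate
under an automorphism of $G$ that maps $Z$ to itself. Then $G_\lambda/Z$
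is solvable, where $G_\lambda$ is the stabilizer of $\lambda$ in $G$.
\end{thmA}

As explained in \cite{NR}, R.~J.~Higgs had obtained this earlier under
additional solvability assumptions. The proof in \cite{NR} is an induction
that keeps the whole transitivity hypothesis. Its hardest step shows that
the solvable radical of a minimal counterexample is nilpotent, and for this
the hypothesis has to be moved to the normalizer of a Sylow subgroup of a
normal subgroup. That requires the Glauberman correspondence (used already
in \cite{HI}), together with deep theorems of Dade and Turull on the
characters above Glauberman correspondents.

\medskip

We avoid this step by keeping much less. We fix one prime $p$, and remember
only that certain characters vanish on the nontrivial $p$-elements
modulo $Z$. This condition passes across a normal $p$-factor by the
Clifford correspondence. It also passes across a normal $p'$-factor, where
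we simply replace $\lambda$ by its $p$-part. Hence the solvable radical can
be removed one chief factor at a time, whatever its structure. No form of
the Glauberman correspondence appears, and we do not need the results of
\cite{NR} on transitive actions and Sylow subgroups. The Howlett--Isaacs
theorem is not assumed, so it too receives a short proof.

\medskip

Several ingredients come from earlier work. Studying groups of central type
prime by prime goes back to DeMeyer and Janusz \cite{DJ}. Playing inertia
groups of $p$-power index against a prime $p$ that does not divide the
Schur multiplier is the strategy of \cite{HI} and \cite{NR}; see also the
earlier attempt \cite{LY}. Lemma \ref{good} is a form of the classical
criterion for ``good'' elements (see \cite{Ga}), and the reductions at the
start of the proof of Theorem \ref{main} and in Corollary \ref{corA} are
those of \cite{NR}.

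\medskip

Like the earlier proofs, ours depends on the Classification at exactly one
point. The fact that we need, Theorem \ref{simple}, is Theorem (2.1) of
\cite{HI} with ``proper subgroup'' in place of ``solvable subgroup''. It is
therefore somewhat stronger, but it is quickly read off from Guralnick's
list of subgroups of prime power index and the table of Schur multipliers.
We do not discuss the separate theorem on $\pi$-separable groups that is
also proved in \cite{NR}.

\section{Vanishing on $p$-Elements}

All groups are finite, $p$ is a prime, and our notation is that of
\cite{Is}. If $Z\nor G$ and $\lambda\in\irr Z$, then $\irr{G|\lambda}$
consists of the irreducible characters of $G$ that lie over $\lambda$. We
write $M(Y)$ for the Schur multiplier of a group $Y$.

\begin{defi}
Let $Z\sbs N$ be normal subgroups of $G$, and let $\lambda\in\irr Z$ be
$G$-invariant. We say that $(G,N,\lambda)$ is {\bf $p$-vanishing} if
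$\chi(x)=0$ for every $\chi\in\irr{G|\lambda}$ and every $x\in N$ such that
$xZ$ is a nontrivial $p$-element of $N/Z$.
\end{defi}

If $Z\sbs U\sbs G$, then a character $\chi$ of $G$ vanishes on $U-Z$ if and
only if $[\chi_Z,\chi_Z]=|U:Z|[\chi_U,\chi_U]$ (Lemma (2.29) of \cite{Is}).
Thus $(G,N,\lambda)$ is $p$-vanishing exactly when this equality holds for
all $\chi\in\irr{G|\lambda}$ and all $p$-subgroups $U/Z$ of $N/Z$.
Isomorphisms of character triples preserve restrictions and inner products
(Definition (11.23) of \cite{Is}), so they preserve the $p$-vanishing
condition. Recall that every character triple $(G,Z,\lambda)$ is isomorphic
to one in which the normal subgroup is central (Theorem (11.28) of
\cite{Is}).

\medskip

We first deal with normal $p$-factors.

\begin{lem}\label{pfactor}
Let $(G,N,\lambda)$ be $p$-vanishing, and let $Z\sbs K\sbs N$, where
$K\nor G$ and $K/Z$ is a $p$-group. Let $\tau\in\irr{K|\lambda}$ and
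$T=G_\tau$. Then $|G:T|$ is a power of $p$, and $(T,T\cap N,\tau)$ is
$p$-vanishing.
\end{lem}

\begin{proof}
Let $\psi\in\irr{T|\tau}$. By the Clifford correspondence, $\chi=\psi^G$
is irreducible, and it lies over $\tau$ and over $\lambda$. Both $\chi_K$
and $\lambda^K$ vanish on $K-Z$ and restrict to $Z$ as multiples of
$\lambda$, so they are proportional. By Clifford's theorem,
$\irr{K|\lambda}$ is therefore the $G$-orbit of $\tau$. Each of its members
occurs in $\lambda^K$ with multiplicity $m=\tau(1)/\lambda(1)$, and taking
degrees gives $|K:Z|=|G:T|m^2$. Hence $|G:T|$ is a power of $p$.

Let $V$ be a module affording $\chi$. The idempotent
$e=\frac{\tau(1)}{|K|}\sum_{k\in K}\overline{\tau(k)}k$ commutes with $T$
and projects $V$ onto its $\tau$-homogeneous component, which affords the
character $\psi$ of $T$. For $y\in T$, the trace of $ye$ on $V$ is thus
$$\psi(y)=\frac{\tau(1)}{|K|}\sum_{k\in K}\overline{\tau(k)}\,\chi(yk)\,.$$
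Now suppose that $y\in T\cap N$ and that $yK$ is a nontrivial $p$-element.
Then $K\langle y\rangle/Z$ is a $p$-group, so $ykZ$ is a nontrivial
$p$-element of $N/Z$ for every $k\in K$. All terms of the sum are zero, and
$\psi(y)=0$.
\end{proof}

When $Z$ is central, the vanishing can be seen in the conjugacy classes.

\begin{lem}\label{good}
Let $(G,N,\lambda)$ be $p$-vanishing, with $Z\sbs\zent G$, and let
$x\in N-Z$ be a $p$-element. Then there is a $p$-element $z\in Z$ such that
$\lambda(z)\ne1$ and $xz$ is $G$-conjugate to $x$.
\end{lem}

\begin{proof}
For $\chi\in\irr G$, the sum $\sum_{z\in Z}\overline{\lambda(z)}\chi(xz)$
equals $|Z|\chi(x)$ if $\chi$ lies over $\lambda$, and equals $0$
otherwise. So it is zero for every $\chi$. Multiply it by
$\overline{\chi(x)}$ and add over all $\chi\in\irr G$. By the second
orthogonality relation,
$$\sum_{z\in Z_0}\overline{\lambda(z)}=0\,,$$
where $Z_0$ is the set of $z\in Z$ such that $xz$ is $G$-conjugate to $x$.
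Since $1\in Z_0$, some $z\in Z_0$ has $\lambda(z)\neq1$. Finally,
$z^{o(x)}=(xz)^{o(x)}=1$, so $z$ is a $p$-element.
\end{proof}

Next we deal with normal $p'$-factors. Notice that the character $\tau$
below need not lie over $\lambda$.

\begin{lem}\label{pprime}
Let $(G,N,\lambda)$ be $p$-vanishing, with $Z\sbs\zent G$. Let
$Z\sbs K\sbs N$, where $K\nor G$ and $K/Z$ is a $p'$-group. Then
$(G,N,\tau)$ is $p$-vanishing for some $G$-invariant $\tau\in\irr K$.
\end{lem}

\begin{proof}
The Sylow $p$-subgroup $P$ of $Z$ is a central Sylow subgroup of $K$. Hence
$K=P\times L$, where $L=\mathbf{O}_{p'}(K)\nor G$. The linear character
$\tau=\lambda_P\times1_L$ of $K$ is $G$-invariant. If
$\psi\in\irr{G|\tau}$, we therefore have $\psi(gk)=\psi(g)\tau(k)$ for all
$g\in G$ and $k\in K$.

Suppose that $y\in N$ and that $yK$ is a nontrivial $p$-element. Let $x$ be
the $p$-part of $y$. Then $x\in N-Z$, and $y=xk$ for some $k\in K$. Take
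$z\in P$ as in Lemma \ref{good}. Then
$\psi(x)=\psi(xz)=\psi(x)\lambda(z)$, so $\psi(x)=0$. It follows that
$\psi(y)=\psi(x)\tau(k)=0$.
\end{proof}

The following is our reduction theorem. It does not use the
Classification.

\begin{thm}\label{local}
Let $(G,N,\lambda)$ be $p$-vanishing. Let $Z\sbs S\sbs N$, where $S\nor G$,
$S/Z$ is solvable, and $Y=N/S$ is a perfect group of order divisible by
$p$. Then $p$ divides $|M(Y)|$, or $Y$ has a proper subgroup of $p$-power
index.
\end{thm}

\begin{proof}
We use induction on $|S:Z|$. Passing to an isomorphic character triple,
which does not change $G/Z$, we may assume that $Z\sbs\zent G$.

Suppose first that $S=Z$. Then $N$ is a central extension of $Y$, and so
$N'\cap Z$ is isomorphic to a subgroup of $M(Y)$ (Theorem (11.19) of
\cite{Is}). It is enough to find a nontrivial $p$-element in $N'\cap Z$.
Since $Y$ is perfect, $N=N'Z$, and thus $N'$ has an element $x$ of order
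$p$. If $x\in Z$, we are done. If not, Lemma \ref{good} gives $g\in G$ such
that $x^{-1}x^g$ is a nontrivial $p$-element of $Z$. This element lies in
$N'$, because $N'\nor G$.

Suppose now that $S>Z$, and let $K/Z$ be a minimal normal subgroup of $G/Z$
contained in $S/Z$. Then $K/Z$ is a $p$-group or a $p'$-group. By Lemma
\ref{pfactor}, or by Lemma \ref{pprime} with $T=G$, there are a subgroup
$T\supseteq K$ of $p$-power index in $G$ and a $T$-invariant
$\tau\in\irr K$ such that $(T,T\cap N,\tau)$ is $p$-vanishing. The index
$|N:T\cap N|=|TN:T|$ is a power of $p$, so $(T\cap N)S/S$ has $p$-power
index in $Y$. If this subgroup is proper, we are done. Otherwise
$(T\cap N)/(T\cap S)\cong Y$. Also $(T\cap S)/K$ is solvable and
$|T\cap S:K|<|S:Z|$. The inductive hypothesis, applied to
$(T,T\cap N,\tau)$ and $T\cap S$, completes the proof.
\end{proof}

\section{Simple Groups}

We quote two standard consequences of the Classification. The first is
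Theorem 1 of \cite{Gu}.

\begin{thm}[Guralnick]\label{gur}
If a non-abelian simple group $X$ has a subgroup of index $r^a>1$, where
$r$ is a prime, then one of the following holds.
\begin{enumerate}[(a)]
\item $X\cong\Alt_n$ and $r^a=n$.
\item $X\cong\PSL_n(q)$, where $n$ is a prime, and $r^a=(q^n-1)/(q-1)$.
\item $(X,r^a)$ is $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$ or
$(\PSU_4(2),27)$.
\end{enumerate}
\end{thm}

The second is the table of Schur multipliers of the non-abelian simple
groups (Section 6.1 of \cite{GLS}). We use the following entries.

\begin{enumerate}[(M1)]
\item If $|M(X)|$ has a prime divisor greater than $3$, then $X$ is
$\PSL_n(q)$ or $\PSU_n(q)$, and $|M(X)|$ is $\gcd(n,q-1)$ or $\gcd(n,q+1)$,
respectively.
\item If $n\ge5$, then $|M(\Alt_n)|=2$, except that
$|M(\Alt_6)|=|M(\Alt_7)|=6$. If $n$ is a prime and $\PSL_n(q)$ is simple,
then its multiplier has order $\gcd(n,q-1)$, except that $\PSL_2(4)$,
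$\PSL_3(2)$, $\PSL_2(9)$, $\PSL_3(4)$ have multipliers of orders $2$, $2$,
$6$, $48$. The groups in Theorem \ref{gur}(c) have multipliers of order at
most $2$.
\end{enumerate}

\begin{thm}\label{simple}
Let $Y$ be a direct product of $k\ge1$ copies of a non-abelian simple group
$X$. Then some prime divisor $p$ of $|Y|$ does not divide $|M(Y)|$ and is
such that $Y$ has no proper subgroup of $p$-power index.
\end{thm}

\begin{proof}
Since $X$ is perfect, $M(Y)\cong M(X)^k$ (Satz V.25.10 of \cite{Hu}). A
subgroup of $p$-power index in $Y$ meets each simple factor in a subgroup
of $p$-power index, because the factors are normal. So we may assume that
$Y=X$. By Burnside's theorem, $|X|$ has at least three prime divisors.

Suppose that $X$ has no proper subgroup of prime power index. If $M(X)$ is
a $\{2,3\}$-group, take any prime divisor $p\ge5$ of $|X|$. Otherwise, by
(M1), we can take the defining characteristic of $X$.

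We may now assume that $X$ appears in Theorem \ref{gur}. The coincidences
among the alternating and linear simple groups are
\begin{gather*}
\Alt_5\cong\PSL_2(4)\cong\PSL_2(5),\qquad \PSL_2(7)\cong\PSL_3(2),\\
\Alt_6\cong\PSL_2(9),\qquad \Alt_8\cong\PSL_4(2)\,.
\end{gather*}
The pairs $(n,q)=(2,5)$, $(2,9)$, $(2,11)$, $(3,4)$, $(4,2)$ do not occur
in (b), since $6$, $10$, $12$, $21$, $15$ are not prime powers. Hence $X$
determines the prime $r$, unless $X\cong\PSL_2(7)$, where $r$ is $2$ or
$7$. Also, by (M2), $|M(X)|$ is $1$ or a prime, unless $X\cong\Alt_7$. Take
$p=3$ for $\PSL_2(7)$, and $p=5$ for $\Alt_7$. In all other cases at most
two primes have to be avoided, and $|X|$ has a third prime divisor.
\end{proof}

\section{Theorem A}

We first prove the version for normal subgroups, which is Theorem 5.1 of
\cite{NR}.

\begin{thm}\label{main}
Let $Z\sbs N$ be normal subgroups of $G$, and let $\lambda\in\irr Z$. If
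any two members of $\irr{N|\lambda}$ are $G$-conjugate, then $N_\lambda/Z$
is solvable.
\end{thm}

\begin{proof}
{\sl Step 1. We may assume that $\lambda$ is $G$-invariant.}
\smallskip

Let $\psi_1,\psi_2\in\irr{N_\lambda|\lambda}$. The characters $\psi_i^N$
belong to $\irr{N|\lambda}$, so $(\psi_1^N)^g=\psi_2^N$ for some $g\in G$.
Both $\lambda^g$ and $\lambda$ lie under $\psi_2^N$, and hence they are
$N$-conjugate. After multiplying $g$ by an element of $N$, we have
$g\in G_\lambda$. Then $\psi_1^g$ and $\psi_2$ are both the Clifford
correspondent of $\psi_2^N$ over $\lambda$, and so they are equal. Thus we
can replace $G$ and $N$ by $G_\lambda$ and $N_\lambda$.

\smallskip\noindent
{\sl Step 2. Every $\chi\in\irr{G|\lambda}$ vanishes on $N-Z$.}
\smallskip

The set $\irr{N|\lambda}$ is a single $G$-orbit. Let $\Delta$ be the sum of
its members. By Clifford's theorem, $\chi_N$ is a multiple of $\Delta$.
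Each $\theta\in\irr{N|\lambda}$ has multiplicity $\theta(1)/\lambda(1)$ in
$\lambda^N$, and this number does not depend on $\theta$. So $\lambda^N$ is
also a nonzero multiple of $\Delta$, and $\lambda^N$ vanishes on $N-Z$.

\smallskip\noindent
{\sl Step 3. $N/Z$ is solvable.}
\smallskip

Otherwise, let $Y=R/S$ be the lowest non-abelian factor in a $G$-chief
series from $Z$ to $N$. Then $S/Z$ is solvable, and $Y$ is a direct product
of isomorphic non-abelian simple groups. Choose $p$ for $Y$ as in Theorem
\ref{simple}. By Step 2, $(G,R,\lambda)$ is $p$-vanishing, and this
contradicts Theorem \ref{local}.
\end{proof}

\begin{cor}\label{corA}
Theorem A holds.
\end{cor}

\begin{proof}
Let $A$ be the stabilizer of $Z$ in $\Aut(G)$. Both $Z$ and $G$ are normal
in $\Gamma=G\rtimes A$, and any two members of $\irr{G|\lambda}$ are
$\Gamma$-conjugate. Apply Theorem \ref{main} with $\Gamma$ and $G$ in the
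roles of $G$ and $N$.
\end{proof}

\begin{thebibliography}{GLS}

\bibitem[DJ]{DJ}
F.~R. DeMeyer and G.~J. Janusz, Finite groups with an irreducible
representation of large degree, \emph{Math. Z.} \textbf{108} (1969),
145--153.

\bibitem[Ga]{Ga}
P.~X. Gallagher, The number of conjugacy classes in a finite group,
\emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem[GLS]{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the
Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem[Gu]{Gu}
R.~M. Guralnick, Subgroups of prime power index in a simple group,
\emph{J. Algebra} \textbf{81} (1983), 304--311.

\bibitem[HI]{HI}
R.~B. Howlett and I.~M. Isaacs, On groups of central type,
\emph{Math. Z.} \textbf{179} (1982), 555--569.

\bibitem[Hu]{Hu}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem[Is]{Is}
I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press,
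New York, 1976.

\bibitem[LY]{LY}
R.~A. Liebler and J.~E. Yellen, In search of nonsolvable groups of central
type, \emph{Pacific J. Math.} \textbf{82} (1979), 485--492.

\bibitem[N]{N}
G.~Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge
University Press, Cambridge, 2018.

\bibitem[NR]{NR}
G.~Navarro and N.~Rizo, Certain irreducible characters over a normal
subgroup, \emph{J. Group Theory} \textbf{20} (2017); arXiv:1609.00262.

\end{thebibliography}

\end{document}
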